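\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\tsing}{T_{\mathrm{sing}}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of global slow time convergence\\
for the semidiscrete Perona-Malik scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo and Gobbino proved that, in the slow time scale, the one
dimensional semidiscrete Perona-Malik scheme converges for all times to an
evolution of step functions whose plateaus move vertically and merge. We give
a short and elementary proof of their theorem, in its full generality.

An explicit pair of barriers shows that a discrete solution which starts
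uniformly close to a step function follows the limit evolution until just
before the first collision. At that time it is uniformly close to the step
function produced by the collision, and the same estimate applies again. The
proof uses no energy, no compactness, and no information on the
extinction of discrete jumps. It also covers uniformly convergent data with
arbitrary supercritical regions.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35K55, 35B40, 35B51, 65M20.

\medskip
\noindent{\bf Key words:} Perona-Malik equation, semidiscrete scheme, slow
time, barriers, collision of plateaus.
\end{abstract}

\section{Introduction}

In one space dimension, the denoising model of P.~Perona and
J.~Malik~\cite{PM} reads
\begin{equation}\label{eqn:PM}
u_t=\left(\frac{u_x}{1+u_x^2}\right)_x
\quad\mbox{in }(0,1)\times(0,+\infty),
\qquad u_x(0,t)=u_x(1,t)=0.
\end{equation}
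Diffusion runs forward at subcritical slopes ($|u_x|<1$) and backward at
supercritical ones ($|u_x|>1$), so the problem is ill posed. The semidiscrete
scheme replaces space derivatives by difference quotients of step $1/n$. This
gives a well posed system of ordinary differential equations, and one asks what
happens as $n\to+\infty$.

Following~\cite{BF}, one distinguishes three time scales.
\begin{itemize}
\item \emph{Fast time.} Staircases are observed to form almost instantly in
supercritical regions.
\item \emph{Standard time.} Diffusion acts in subcritical regions. Limits of
the scheme are studied in~\cite{GG,BNPT,GP}, and limits of a fourth order
regularization in~\cite{CFP}.
\item \emph{Slow time.} For times of order $n$ the discrete solution looks like
a step function, whose plateaus move vertically and merge when they meet.
\end{itemize}

We are concerned with the third scale. G.~Bellettini, M.~Novaga and
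M.~Paolini~\cite{BNP} found the law of motion of the plateaus, and proved
convergence before the first collision by means of a formal expansion,
sub/supersolutions, and a discrete comparison principle. As discussed
in~\cite{CG}, their result concerns a simplified nonlinearity, Dirichlet
conditions, and specially chosen initial data. A related discussion in terms of
minimizing movements can be found in~\cite{BV}.

M.~Colombo and M.~Gobbino~\cite{CG} then proved convergence for all times and
for general sequences of data. They pass to the limit in the energy dissipation
identity for renormalized functionals. At every collision they show that the
vanishing discrete jumps become subcritical, and that the energy readjusts,
within an infinitesimal time. We know of no other proof of the global result.

Here we return to barriers, and show that no analysis of collisions is needed.
The reason is the following. In slow time, a difference $s$ between adjacent
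cells generates the flux
\[
g_n(s):=\frac{s}{n^{-2}+s^2}.
\]
If $s$ is small but supercritical, this flux has the sign of $s$ and size at
least $1/(2|s|)$, whereas the fluxes of our barriers are bounded. Therefore
small supercritical differences cannot spoil the comparison with the barriers,
although $g_n$ is not monotone. This leads to a stability estimate
(Proposition~\ref{prop:barrier}) whose only assumption is uniform closeness to a
step function. To cross a collision, we stop shortly before it, regard the
vanishing jumps as a small perturbation of the merged plateau, and apply the
estimate again.

The use of corrected barriers and of comparison in this problem is due
to~\cite{BNP}, and the corrector is in the spirit of Evans' perturbed test
functions~\cite{E}. Sub/supersolutions for the same scheme appear also
in~\cite{GP}. From~\cite{CG} we take the induction on the number of jumps with
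a shift in time, and the passage between $L^2$ and uniform norms
(Lemma~\ref{lemma:data}). What we add is the stability estimate under arbitrary
small uniform perturbations, and the observation that this estimate alone
carries the convergence across collisions. All that we use is proved below.
The H\"older estimates and the convergence of energies, which are tools
in~\cite{CG}, are neither needed nor reproved.

Section~\ref{sec:notation} describes the scheme and the limit problem.
Section~\ref{sec:main} contains the statements of the results,
Section~\ref{sec:tools} those of the two tools, and Section~\ref{sec:proofs}
the proofs.

\section{Notation and definitions}\label{sec:notation}

\subsection{Functional spaces}

\paragraph{\textmd{\emph{Continuous setting}}}
Step functions are defined on $[0,1)$ and are right-continuous. Their $L^p$ norm
is denoted by $\|\cdot\|_p$. Given $D=\{d_1<\ldots<d_k\}\subseteq(0,1)$, we set
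$d_0:=0$, $d_{k+1}:=1$, and
\[
\ell_j:=d_{j+1}-d_j\quad(0\le j\le k),\qquad \ell:=\min_j\ell_j.
\]
The set $PC_D$ consists of the functions with a constant value $a_j$ on each
$[d_j,d_{j+1})$, and with $a_j\ne a_{j-1}$ for $1\le j\le k$.

\paragraph{\textmd{\emph{Discrete setting}}}
The space $PC_n$ consists of the functions $v$ with a constant value $v_i$ on
each cell $[i/n,(i+1)/n)$, where $0\le i\le n-1$. Given $D$, we set
\begin{equation}\label{defn:Dn}
i_j:=\lceil nd_j\rceil,\qquad
B_j:=\{i\in\mathbb{Z}: i_j\le i<i_{j+1}\},\qquad
D_n:=\bigcup_{j=1}^k\left[\frac{i_j-1}{n},\frac{i_j}{n}\right).
\end{equation}
Thus $i$ lies in the \emph{block} $B_j$ exactly when $i/n\in[d_j,d_{j+1})$, and
the cardinality $|B_j|$ differs from $n\ell_j$ by less than 1. As in~\cite{CG},
$PS_{D,n}$ is the set of those $v\in PC_n$ for which $|v_i-v_{i-1}|>1/n$ holds
exactly when $i\in\{i_1,\ldots,i_k\}$. In particular, its elements satisfy
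\begin{equation}\label{hp:lip}
|v_i-v_{i-1}|\le 1/n
\quad\mbox{whenever $i-1$ and $i$ lie in the same block of $D$.}
\end{equation}

The sampling of a step function $v$, and its uniform norm on the grid, are
\[
(S_nv)(x):=v\left(\frac{\lfloor nx\rfloor}{n}\right),\qquad
[v]_n:=\|S_nv\|_\infty=\max_{0\le i<n}|v(i/n)|\le\|v\|_\infty.
\]
If $v\in PC_D$, then $v$ is constant on every cell outside $D_n$, and hence
\begin{equation}\label{est:sample}
S_nv=v\ \mbox{ outside }D_n,\qquad
\|S_nv-v\|_2\le 2\|v\|_\infty\sqrt{k/n}.
\end{equation}

\subsection{The semidiscrete scheme}

Let $D^{\pm1/n}$ denote the forward and backward difference quotients. After
speeding up time by a factor $n$, the scheme for~\eqref{eqn:PM} is the equation
\[
u_n'=n\,D^{-1/n}\left[\frac{D^{1/n}u_n}{1+|D^{1/n}u_n|^2}\right]
\]
for $u_n:[0,+\infty)\to PC_n$, with discrete Neumann conditions. In terms of the
values $u_{n,i}(t)$ on the cells, this is
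\begin{equation}\label{eqn:scheme}
u_{n,i}'=n\,(F_{i+1}-F_i)\qquad(0\le i\le n-1),
\end{equation}
where the \emph{fluxes} are
\[
F_0=F_n=0,\qquad F_i=g_n(u_{n,i}-u_{n,i-1})\quad(1\le i\le n-1).
\]
Since $g_n$ is smooth and globally Lipschitz, every datum in $PC_n$ gives rise
to a unique global smooth solution.

\subsection{The limit problem}\label{sec:limit}

Let $u_0\in PC_D$ and $k=|D|$. If $k=0$ we set $u(t)\equiv u_0$. If $k\ge1$, we
let $u(t)\in PC_D$ be the function with $u(0)=u_0$ whose heights solve
\begin{equation}\label{eqn:limit}
\ell_j\,a_j'=q_{j+1}-q_j\qquad(0\le j\le k),
\end{equation}
where
\[
q_0=q_{k+1}=0,\qquad q_j=\frac{1}{a_j-a_{j-1}}\quad(1\le j\le k).
\]
Let $[0,\tsing)$ be the maximal interval of existence.

\begin{prop}[First collision]\label{prop:limit}
If $k\ge1$, then $\tsing$ is finite, and as $t\to\tsing$ the function $u(t)$
converges uniformly to an element $u(\tsing)$ of $PC_{D'}$, for some
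$D'\subsetneq D$.
\end{prop}

The construction is now repeated with datum $u(\tsing)$. After at most $k$
collisions we reach a constant. We call the resulting curve $u(t)$, $t\ge0$, the
\emph{limit evolution} of $u_0$. It is continuous with respect to
$\|\cdot\|_\infty$ and eventually stationary, hence \emph{bounded and uniformly
continuous} with respect to $\|\cdot\|_\infty$.

\section{Main results}\label{sec:main}

The following is the main theorem of Colombo and Gobbino
\cite[Theorem~3.1]{CG}.

\begin{thm}[Global-in-time convergence]\label{thm:main}
Let $D'\subseteq D$ be finite subsets of $(0,1)$, and suppose that
$u_{0n}\in PS_{D,n}$ converges in $L^2$ to $u_0\in PC_{D'}$. Let $u_n$
solve~\eqref{eqn:scheme} with $u_n(0)=u_{0n}$, and let $u$ be the limit
evolution of $u_0$.
\begin{enumerate}
\item[(1)] \emph{($L^2$ convergence)} It holds that
\[
\lim_{n\to+\infty}\ \sup_{t\ge0}\|u_n(t)-u(t)\|_2=0.
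\]
\item[(2)] \emph{(Uniform convergence outside the jump cells)} Let $D_n(t)$ be
associated by~\eqref{defn:Dn} with the jump set of $u(t)$, and let
$\mathcal{K}_n$ be the set of pairs $(x,t)$ with $t\ge0$ and $x\notin D_n(t)$.
Then
\[
\lim_{n\to+\infty}\|u_n-u\|_{L^\infty(\mathcal{K}_n)}=0.
\]
\end{enumerate}
\end{thm}

We deduce it from a stability result in which the supercritical differences of
the data may be arbitrary in number and position.

\begin{thm}[Global-in-time uniform stability]\label{thm:stab}
Let $u$ be the limit evolution of a step function $u_0$. For every $\eta>0$
there exist $\ep>0$ and $n_0$ such that, for $n\ge n_0$, every solution
of~\eqref{eqn:scheme} satisfies
\[
[u_n(0)-u_0]_n\le\ep
\quad\Longrightarrow\quad
[u_n(t)-u(t)]_n\le\eta\quad\forall t\ge0.
\]
\end{thm}

The companion result \cite[Theorem~3.2]{CG}, which connects standard time with
slow time, follows as well.

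\begin{cor}[More general initial data]\label{cor:general}
Let $D'\subseteq D$ be finite subsets of $(0,1)$, and let $u_n$
solve~\eqref{eqn:scheme} with $u_n(0)\in PS_{D,n}$. Suppose that, in $L^2$, the
limit $v(t):=\lim_n u_n(t/n)$ exists for all large $t$, and tends to some
$v_\infty\in PC_{D'}$ as $t\to+\infty$. Let $u$ be the limit evolution of
$v_\infty$. Then, for every $T>0$, both conclusions of Theorem~\ref{thm:main}
hold when restricted to $t\ge T$.
\end{cor}

\section{Fundamental tools}\label{sec:tools}

The first tool is the core of the paper. It concerns only time intervals in
which the limit evolution is smooth.

\begin{prop}[Stability before the first collision]\label{prop:barrier}
Let $u$ be the limit evolution of a nonconstant step function $u_0$, and let
$0<T<\tsing$. There exist positive constants $\ep_0$ and $C$, depending only on
$u_0$ and $T$, such that for $C/n\le\ep\le\ep_0$ every solution
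of~\eqref{eqn:scheme} satisfies
\[
[u_n(0)-u_0]_n\le\ep
\quad\Longrightarrow\quad
[u_n(t)-u(t)]_n\le C\ep\quad\forall t\in[0,T].
\]
\end{prop}

The second tool is a qualitative form of \cite[Lemma~5.4]{CG}. In the proof of
Theorem~\ref{thm:main} it is applied only at $t=0$, and this is the only use of
the assumption $u_{0n}\in PS_{D,n}$.

\begin{lemma}[Uniform convergence of the data]\label{lemma:data}
Let $D'\subseteq D$ be finite subsets of $(0,1)$. If $v_n\in PC_n$
satisfies~\eqref{hp:lip} and converges in $L^2$ to $u_0\in PC_{D'}$, then
$[v_n-u_0]_n\to0$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Basic estimates}

We need two properties of $g_n$. The second one is our substitute for
monotonicity, and we stress that $s$ may be supercritical in it.

\begin{lemma}[Flux estimates]\label{lemma:flux}
Let $R>0$.
\begin{enumerate}
\item[(1)] \emph{(Large differences)} If $|s|\ge1/R$, then
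$|g_n(s)-1/s|\le R^3/n^2$.
\item[(2)] \emph{(Small differences)} If $|s|\le1/R$ and $|\phi|\le R$, then
\[
s\le\frac{\phi}{n^2}\ \Longrightarrow\ g_n(s)\le\phi+\frac{R^3}{n^2},
\qquad\quad
s\ge\frac{\phi}{n^2}\ \Longrightarrow\ g_n(s)\ge\phi-\frac{R^3}{n^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from $|g_n(s)-1/s|\le n^{-2}|s|^{-3}$. For (2), let
$r:=\phi/n^2$. Then $rs\le n^{-2}$, so that the coefficient of $s-r$ in
\[
g_n(s)-g_n(r)=\frac{n^{-2}-rs}{(n^{-2}+r^2)(n^{-2}+s^2)}\,(s-r)
\]
is nonnegative. Moreover, $g_n(r)=\phi/(1+\phi^2/n^2)$ differs from $\phi$ by at
most $R^3/n^2$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:limit}}

Summation by parts in~\eqref{eqn:limit} gives
\[
\frac{d}{dt}\sum_{j=0}^k\ell_ja_j^2=-2\sum_{j=1}^kq_j(a_j-a_{j-1})=-2k.
\]
Hence $\tsing$ is finite and the heights are bounded. Each partial sum
$\ell_0a_0+\ldots+\ell_ja_j$ is monotone, because its derivative $q_{j+1}$ does
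not change sign. Therefore these sums, and with them the heights, have finite
limits as $t\to\tsing$. At least two adjacent limits coincide, since otherwise
the solution could be continued.\qed

\subsubsection*{Proof of Lemma~\ref{lemma:data}}

Let $e_n:=v_n-S_nu_0$. By~\eqref{est:sample} we have $\|e_n\|_2\to0$. Since
$S_nu_0$ is constant on each block of $D$, also $e_n$ satisfies~\eqref{hp:lip}.
Fix $\eta\in(0,\ell)$, and let $n$ be so large that every block has at least
$n\eta$ elements. If $|e_{n,i}|\ge2\eta$ for some $i$, then $|e_{n,m}|\ge\eta$
for all $m$ in the same block with $|m-i|\le n\eta$. There are at least $n\eta$
such indices, so $\|e_n\|_2^2\ge\eta^3$. This is false for large $n$, and
therefore eventually $[v_n-u_0]_n<2\eta$.\qed

\subsection{Stability before collisions}

\subsubsection*{Proof of Proposition~\ref{prop:barrier}}

Blocks and lengths refer here to the jump set of $u_0$. Let $M>0$ be the maximum
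of all the $|q_j|$ in $[0,T]$, and let
\[
\Lambda:=1+\frac{16M^2}{\ell},\qquad
\ep_0:=\frac{e^{-\Lambda T}}{16M},\qquad
\delta(t):=2\ep e^{\Lambda t}.
\]
Thus $2\ep\le\delta\le1/(8M)$ in $[0,T]$. We write $O(1/n)$ for quantities
bounded in absolute value by $K/n$, where $K$ depends only on $u_0$ and $T$, and
not on $\ep$ or on the choice of $C$. We take
$C\ge\max\{2\ep_0/\ell,\,2M,\,4e^{\Lambda T}\}$, and enlarge it once more at the
end. The assumption $C/n\le\ep\le\ep_0$ gives $2M/n\le\ep$ and $n\ge2/\ell$. In
particular, all blocks are nonempty, and $n/|B_j|=1/\ell_j+O(1/n)$.

\paragraph{\textmd{\emph{The barriers}}}
For $0\le j\le k$ and $i_j\le i\le i_{j+1}$, let $\phi^\pm_{j,i}(t)$ be the
affine function of $i$ with end values
\[
\phi^\pm_{j,i_j}:=q_j\mp8M^2\delta,\qquad
\phi^\pm_{j,i_{j+1}}:=q_{j+1}\pm8M^2\delta.
\]
These play the role of the fluxes of the barriers, which we define by
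\[
z_i^\pm:=a_j\pm\delta+\frac{1}{n^2}\sum_{m=i_j+1}^{i}\phi^\pm_{j,m}
\qquad(i\in B_j).
\]
We have $|\phi^\pm_{j,m}|\le2M$, and the time derivatives of the
$\phi^\pm_{j,m}$ are bounded in terms of $u_0$ and $T$. Since the sum has fewer
than $n$ terms, it follows that
\begin{equation}\label{est:z}
|z_i^\pm-(a_j\pm\delta)|<\frac{2M}{n}\le\ep,\qquad
(z_i^\pm)'=a_j'\pm\Lambda\delta+O(1/n).
\end{equation}

We claim that
\begin{equation}\label{claim}
z_i^-(t)<u_{n,i}(t)<z_i^+(t)\qquad\forall i,\ \forall t\in[0,T].
\end{equation}
By~\eqref{est:z} this implies $[u_n(t)-u(t)]_n\le2\delta(t)\le C\ep$, as
required.

\paragraph{\textmd{\emph{First contact}}}
By~\eqref{est:z}, the claim is true at $t=0$. Suppose that it fails, and from
now on evaluate everything at the first time when it does. At that time all the
inequalities in~\eqref{claim} hold in the weak sense, so that
\begin{equation}\label{est:close}
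[u_n-u]_n\le2\delta\le\frac{1}{4M}.
\end{equation}
Changing the signs of $u_n$ and $u$ exchanges the roles of the two barriers. We
can therefore assume that, for some $j$ and some $i\in B_j$,
\begin{equation}\label{contact}
u_{n,i}=z_i^+,\qquad u_{n,i}'\ge(z_i^+)'.
\end{equation}
Let us show that
\begin{equation}\label{est:flux}
F_{i+1}\le\phi^+_{j,i+1}+\frac{8M^3}{n^2},\qquad
F_i\ge\phi^+_{j,i}-\frac{8M^3}{n^2}.
\end{equation}

\begin{itemize}
\item \emph{Fluxes inside the block.} Suppose that $i+1\in B_j$, and let
$s:=u_{n,i+1}-u_{n,i}$. Then $|s|\le1/(2M)$ by~\eqref{est:close}, and
$s\le z^+_{i+1}-z^+_i=\phi^+_{j,i+1}/n^2$ because of the contact. The first
inequality in~\eqref{est:flux} follows from Lemma~\ref{lemma:flux}(2) with
$R=2M$. If $i-1\in B_j$, the second one follows in the same way from
$u_{n,i}-u_{n,i-1}\ge z^+_i-z^+_{i-1}=\phi^+_{j,i}/n^2$.

\item \emph{Fluxes at the ends of the block.} For $1\le p\le k$, let
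$s:=u_{n,i_p}-u_{n,i_p-1}$ and $J:=a_p-a_{p-1}$. Then $|J|\ge1/M$, and
$|s-J|\le4\delta\le1/(2M)$ by~\eqref{est:close}. Hence $|s|\ge1/(2M)$ and
$|1/s-1/J|\le8M^2\delta$. Lemma~\ref{lemma:flux}(1) with $R=2M$ now gives
\[
|F_{i_p}-q_p|\le8M^2\delta+\frac{8M^3}{n^2}.
\]
This is true also for $p=0$ and $p=k+1$, when the left-hand side vanishes. By
the choice of the end values of $\phi^+$, we obtain the first inequality
in~\eqref{est:flux} when $i+1=i_{j+1}$, and the second one when $i=i_j$.
\end{itemize}

\paragraph{\textmd{\emph{Conclusion}}}
From~\eqref{eqn:scheme}, \eqref{est:flux} and~\eqref{eqn:limit} we get
\[
u_{n,i}'\le\frac{n}{|B_j|}\left(q_{j+1}-q_j+16M^2\delta\right)+\frac{16M^3}{n}
\le a_j'+(\Lambda-1)\delta+O(1/n).
\]
On the other hand, \eqref{contact} and~\eqref{est:z} give
$u_{n,i}'\ge a_j'+\Lambda\delta+O(1/n)$. Thus $\delta\le K/n$, with $K$
depending only on $u_0$ and $T$. Since $\delta\ge2\ep\ge2C/n$, this is a
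contradiction as soon as $C\ge K$.\qed

\subsection{Proof of main results}

\subsubsection*{Proof of Theorem~\ref{thm:stab}}

We use induction on the number $k$ of jumps of $u_0$.

Let $k=0$. In a cell where $u_n(t)$ is maximal we have $F_{i+1}\le0\le F_i$, and
hence $u_{n,i}'\le0$. Therefore $\max_iu_{n,i}$ is nonincreasing, and likewise
$\min_iu_{n,i}$ is nondecreasing. Since $u$ is a constant, we can take
$\ep=\eta$.

Let $k\ge1$. The function $u(\tsing)$ has fewer than $k$ jumps, and its limit
evolution is $t\mapsto u(\tsing+t)$. Let $\ep_1\le\eta$ and $n_1$ be given by
the inductive hypothesis for this datum, with $\eta/2$ in place of $\eta$. By
uniform continuity, there is $h\in(0,\tsing)$ such that
\begin{equation}\label{est:shift}
\|u(t+h)-u(t)\|_\infty\le\ep_1/2\qquad\forall t\ge0.
\end{equation}
Let $\ep_0$ and $C$ be given by Proposition~\ref{prop:barrier} for
$T:=\tsing-h$, and set
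\[
\ep:=\min\{\ep_0,\ \ep_1/(2C)\},\qquad n_0:=\max\{n_1,\ C/\ep\}.
\]
If $n\ge n_0$ and $[u_n(0)-u_0]_n\le\ep$, then
\[
[u_n(t)-u(t)]_n\le\ep_1/2\le\eta\qquad\forall t\in[0,T].
\]
Together with~\eqref{est:shift}, this gives $[u_n(T)-u(\tsing)]_n\le\ep_1$. We
can thus apply the inductive hypothesis to the solution $t\mapsto u_n(T+t)$,
and obtain that
\[
[u_n(t)-u(t+h)]_n\le\eta/2\qquad\forall t\ge T.
\]
Using~\eqref{est:shift} again, we conclude that $[u_n(t)-u(t)]_n\le\eta$ also
for $t\ge T$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lemma:data} gives $[u_{0n}-u_0]_n\to0$, and so
Theorem~\ref{thm:stab} gives
\[
E_n:=\sup_{t\ge0}\,[u_n(t)-u(t)]_n
=\sup_{t\ge0}\|u_n(t)-S_nu(t)\|_\infty\to0.
\]
By~\eqref{est:sample} we have $|u_n-u|\le E_n$ in $\mathcal{K}_n$, which proves
statement~(2), and
\[
\|u_n(t)-u(t)\|_2\le E_n+2\|u(t)\|_\infty\sqrt{|D'|/n}\qquad\forall t\ge0,
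\]
which proves statement~(1) because $u$ is bounded.\qed

\subsubsection*{Proof of Corollary~\ref{cor:general}}

Property~\eqref{hp:lip} is preserved in time, as observed in~\cite{GG}. Indeed
$g_n$ attains its maximum at $1/n$, so that $s:=u_{n,i}-u_{n,i-1}$ satisfies
\[
s'=n(F_{i+1}-2F_i+F_{i-1})\le2n\bigl(g_n(1/n)-g_n(s)\bigr).
\]
By comparison with the constant $1/n$, the inequality $s\le1/n$ is preserved.
By symmetry, so is $s\ge-1/n$.

A diagonal argument provides $m_n\to+\infty$ such that $\tau_n:=m_n/n\to0$ and
$u_n(\tau_n)\to v_\infty$ in $L^2$. From Lemma~\ref{lemma:data} and
Theorem~\ref{thm:stab} we deduce that
$\sup_{t\ge\tau_n}[u_n(t)-u(t-\tau_n)]_n\to0$. Since $u$ is uniformly
continuous, it follows that $\sup_{t\ge T}[u_n(t)-u(t)]_n\to0$. We conclude
by~\eqref{est:sample}, as in the previous proof.\qed

\end{document}
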